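\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}\newcommand{\n}{\mathfrak n}\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}\newcommand{\slt}{\mathfrak{sl}_2}\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\sn}[1]{\langle #1\rangle}
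\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{$(2,3,5)$ Distributions with at Least Five Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all locally homogeneous real and complex $(2,3,5)$ distributions, including the simply transitive ones. At generic points, the only other distributions with at least five infinitesimal symmetries are shown to belong to a family found by Cartan.
\end{abstract}

\section{Introduction}

A $2$-plane field $\D$ on a $5$-manifold is a $(2,3,5)$ distribution if its sections and their brackets of length at most three span every tangent space. Cartan \cite{Cartan} attached to it a binary quartic, which vanishes exactly for the flat model with symmetry algebra of type $\mathrm G_2$, and began the classification of distributions with many symmetries. The multiply transitive ones, which are homogeneous with at least six symmetries, are now known. The complex list consists of Cartan's models and one more, found by Strazzullo \cite{Strazzullo} and by Doubrov and Govorov \cite{DG}. Willse \cite{Willse} classified the real forms, and The \cite{The} gave a Cartan-geometric proof of both classifications. Hwang and The \cite{HT} classified the intransitive complex distributions with six symmetries. They also proved that nontrivial isotropy at generic points forces at least five symmetries.

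This article settles the case of five symmetries, transitive or not. Doubrov and Govorov announced a classification of the simply transitive distributions in \cite{DG}, where they mention the family $z'=y+(y'')^m$. To our knowledge that work is unpublished. We have not seen it, and we claim no priority for the complex list of models. Zhitomirskii \cite{Zh} has also discussed distributions defined by planes in $5$-dimensional Lie algebras, and a real form of our model $\mathbf S^+$ occurs in work of Agrachev and Nurowski \cite{AN}. We know of no earlier published classification over either field.

A simply transitive distribution is encoded by a plane $\dd$ in a $5$-dimensional Lie algebra $\g$. We first reduce such pairs $(\g,\dd)$ to a few families. We then find which members have additional symmetries, using a closed formula for the Cartan quartic that we derive from Zelenko's description \cite{Zelenko} of that invariant. This removes the isotropy hypothesis from \cite[Theorem A]{Willse}.

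\begin{theoremA}
A locally homogeneous real or complex $(2,3,5)$ distribution is either multiply transitive, and so appears in the tables of \cite{Willse}, or is locally equivalent to exactly one distribution in Table~\ref{table}, up to the equivalences of parameters stated there. Every distribution in Table~\ref{table} has a $5$-dimensional symmetry algebra and the indicated Petrov type.
\end{theoremA}

At generic points homogeneity can be dropped too.

\begin{theoremB}
Let $(M,\D)$ be a smooth real or a holomorphic $(2,3,5)$ distribution. There is a dense open subset of $M$ at each point $u$ of which the following holds. If some nonzero germ of a symmetry vanishes at $u$, then either the germ of $\D$ at $u$ is multiply transitive, or it has exactly six independent symmetries and is equivalent to a germ of the distribution of an equation
\begin{equation}\label{cartanfamily}
z'=(y'')^2+r(x)(y')^2+s(x)y^2 .
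\end{equation}
In particular, a germ at such a point with at least five independent symmetries is covered by Theorem~A or by \eqref{cartanfamily}.
\end{theoremB}

Thus the bound five in \cite[Theorem 1.2(i)]{HT} improves to six, which is optimal. The family \eqref{cartanfamily} is Cartan's, and its intransitive complex members correspond to nonhomogeneous Legendrian curves in $\mathbb P^3$ \cite[Theorem 1.3]{HT}. Cartan's analysis predicts that there are no other intransitive examples, but it is the same analysis that overlooked the model of \cite{Strazzullo,DG}, and we do not use it. We make no claim about the nongeneric points in Theorem~B.

Table~\ref{table} and the multiply transitive classification give the following.

\begin{corollaryC}
No locally homogeneous $(2,3,5)$ distribution has Petrov type $\mathrm{III}$, and those of type $\mathrm N$ are all multiply transitive. Up to local equivalence, exactly four complex and eight real simply transitive distributions have type $\mathrm D$.
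\end{corollaryC}

Sections~\ref{s:geometry} and~\ref{s:homogeneous} collect background and derive the formula for the quartic. Sections~\ref{s:pairs} and~\ref{s:simply} prove Theorem~A, and Section~\ref{s:intransitive} proves Theorem~B. Section~\ref{s:identification} explains how to identify a given model and gives Monge normal forms.

\section{The geometry of $(2,3,5)$ distributions}\label{s:geometry}

Throughout, $\F$ is $\R$ or $\C$, and objects are correspondingly smooth or holomorphic. Angle brackets denote linear span. A local frame $(X,Y)$ of $\D$ extends to a frame of $TM$ by
\begin{equation}\label{frame}
Z:=[X,Y],\qquad U:=[X,Z],\qquad V:=[Y,Z].
\end{equation}

\subsection{Monge normal form}

A function $F(x,y,p,q,z)$ with $F_{qq}\ne0$ defines the $(2,3,5)$ distribution
\[
\D_F:=\sn{\partial_q,D_x},\qquad D_x:=\partial_x+p\partial_y+q\partial_p+F\partial_z ,
\]
which encodes the equation $z'=F(x,y,y',y'',z)$. The following fact is classical.

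\begin{Lemma}\label{quadratic}
If $F$ is a quadratic form in $(y,p,q)$ with coefficients depending on $x$, then $\D_F$ is locally equivalent to a distribution \eqref{cartanfamily} and has at least six independent local symmetries.
\end{Lemma}

\begin{proof}
Multiplying $y$ by a function of $x$ and $z$ by $\pm1$ makes the coefficient of $q^2$ equal to $1$. Adding to $z$ a quadratic form in $(y,p)$ then removes the terms in $pq$, $yq$ and $yp$. The symmetries of \eqref{cartanfamily} include $\partial_z$, $y\partial_y+p\partial_p+q\partial_q+2z\partial_z$, and
\[
\varphi\,\partial_y+\varphi'\partial_p+\varphi''\partial_q+2\big(\varphi''p+(r\varphi'-\varphi''')y\big)\partial_z
\]
for each solution of $\varphi''''-(r\varphi')'+s\varphi=0$.
\end{proof}

\subsection{The Cartan quartic}\label{ss:quartic}

The Cartan quartic is a section of $S^4\D^*$. It vanishes on an open set if and only if $\D$ is flat there \cite{Cartan}. Its \emph{Petrov type} at a point is I, II, D, III or N according as its complex roots have multiplicities $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$ or $(4)$. The zero quartic has type O.

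Let $\pi\colon\mathbb P\D\to M$ be the projection. Let $\Delta_2$ be the $2$-plane field whose fiber at a line is the preimage of that line under $\pi_*$, and put $\Delta_{i+1}:=\Delta_i+[\Delta_2,\Delta_i]$. Then $\Delta_i$ has rank $i$ for $i\le6$, and $\Delta_3$ is the preimage of $\D$. There is a unique line field $\sn c\subset\Delta_2$ with $[c,\Delta_5]\subset\Delta_5$. Its integral curves are the \emph{abnormal extremals}.

The operator $\nabla:=\ad c$ acts on sections of $\Delta_5/\sn c$. If $v$ spans $\ker\pi_*$, then $v,\nabla v,\nabla^2v,\nabla^3v$ is a frame of that bundle. After rescaling $v$ we therefore have
\begin{equation}\label{jacobi}
\nabla^4v+A_2\nabla^2v+A_1\nabla v+A_0v=0 .
\end{equation}
This is the equation of the Jacobi curve in $\mathbb P^3$. Write a prime for the derivative along $c$.

\begin{Theorem}[Zelenko \cite{Zelenko}; see also {\cite[Sections 3--5]{DZ}}]\label{zelenko}
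We have $A_1=A_2'$. Up to a universal nonzero constant, the Wilczynski invariant
\[
\Theta:=100A_0-30A_2''-9A_2^2
\]
is the value of the Cartan quartic on $\pi_*c$.
\end{Theorem}

\section{Homogeneous distributions}\label{s:homogeneous}

\subsection{Infinitesimal symmetries}

Let $\aut(\D)_u$ be the Lie algebra of germs at $u$ of vector fields preserving $\D$, and let $\kk_u$ be the \emph{isotropy} subalgebra of those vanishing at $u$. A distribution on a connected manifold is \emph{locally homogeneous} if $\aut(\D)_u$ spans $T_uM$ for every $u$. It is then \emph{simply transitive} if $\kk_u=0$ and \emph{multiply transitive} otherwise. As in \cite{Willse}, a homogeneous distribution is described by an \emph{algebraic model} $(\h,\kk;\dd)$, where $\dd\subset\h$ is the preimage of $\D_u$.

We use three known facts.
\begin{itemize}
\item[(F1)] Symmetries are solutions of a linear system of finite type, and $\dim\aut(\D)_u\le14$. In particular, a symmetry on a connected set is determined by any one of its germs, and the symmetry algebra of the complexification of a real-analytic germ is the complexification of its symmetry algebra.
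\item[(F2)] On a dense open subset of the set where the quartic is nonzero, $\kk_u$ acts faithfully on $\D_u$ (prolongation rigidity; see \cite{KT} and \cite[Section 2]{The}).
\item[(F3)] Multiply transitive distributions have type O, N or D. The complex ones of type D are the models $\mathbf{D.6}_\lambda$, $\mathbf{D.6}_\infty$, $\mathbf{D.6}_*$, with symmetry algebras $\slt\oplus\slt$, $\slt\oplus(\mathfrak{so}_2\ltimes\C^2)$, $\slt\ltimes\C^3$. There is also a model $\mathbf{N.6}$, whose algebra is the semidirect product of $\slt$ and the $3$-dimensional Heisenberg algebra. In these models $\kk$ is a line not contained in the radical \cite{Willse,The}.
\end{itemize}

\subsection{Algebraic models without isotropy}

A \emph{pair} $(\g,\dd)$ is a $5$-dimensional Lie algebra with a plane $\dd=\sn{X,Y}$ for which $X,Y,Z,U,V$, defined by \eqref{frame}, form a basis. It determines a left-invariant, hence analytic, $(2,3,5)$ distribution on a group $G$ with Lie algebra $\g$. We apply adjectives such as ``multiply transitive'' to the pair when they hold for this distribution.

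Every simply transitive distribution comes from a pair, with $\g=\aut(\D)_u$. Hence two simply transitive pairs give locally equivalent distributions exactly when they are isomorphic. If $(\h,\kk;\tilde\dd)$ is an algebraic model and $\g$ is a subalgebra complementary to $\kk$, then $(\g,\tilde\dd\cap\g)$ is a pair defining the same distribution.

A pair whose automorphism group has positive dimension is multiply transitive, because its automorphisms are symmetries fixing the identity. Here is a second criterion. Write $\g':=[\g,\g]$.

\begin{Lemma}\label{112}
Suppose that $\dim\g'=3$ and that some $X\in\dd$ acts on $\g'$ diagonalizably with eigenvalues $1,1,2$. Then $(\g,\dd)$ is multiply transitive.
\end{Lemma}

\begin{proof}
Decompose $\g=\g_0\oplus\g_1\oplus\g_2$ into eigenspaces of $\ad X$, and write $Y=Y_0+Y_1+Y_2$. The subalgebra $\g_0=\sn{X,Y_0}$ is abelian, since it meets $\g'$ trivially. Use the coordinates $\exp(v+z)\exp(xY_0)\exp(tX)$ on $G$, with $v\in\g_1$ and $z\in\g_2$. Put $k:=e^t$ and $Y_i(x):=e^{x\ad Y_0}Y_i$. The distribution is given by
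\[
dv=kY_1(x)\,dx,\qquad dz=\big(k^2Y_2(x)+\tfrac12k[v,Y_1(x)]\big)dx .
\]
Since $\dd$ generates $\g$, the vectors $Y_1(x)$ and $Y_1'(x)$ are independent. Let $y$ be a nonzero linear form in $v$, depending on $x$, that annihilates $Y_1(x)$. Let $p$ and $q$ be its first two derivatives along integral curves. Then $(y,p,q)$ is an invertible linear function of $(v,k)$, so $dz/dx$ is a quadratic form in $(y,p,q)$. Now apply Lemma~\ref{quadratic}.
\end{proof}

\subsection{The quartic of a pair}

Write $\xi=aX+bY$, and let $\omega$ be the area form on $\dd$ with $\omega(X,Y)=1$. Define quadratic maps $P,R\colon\dd\to\dd$ and a quadratic form $Q$ by
\[
[\xi,[\xi,Z]]=[P(\xi),Z]+Q(\xi)Z+R(\xi).
\]
Put $f:=\omega(\xi,P)$, and let a prime denote the derivation of $\F[a,b]$ given by
\[
a'=\tfrac13f_b,\qquad b'=-\tfrac13f_a .
\]
Then $f'=0$ and $\omega(\xi,\xi')=-f$. Hence $P+\xi'=2\ell\,\xi$ for a linear form $\ell$. Finally, set
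\[
H:=\tfrac1{18}(f_{ab}^2-f_{aa}f_{bb}),\qquad K:=Q-\ell'+\ell^2-H,\qquad \rho:=\omega(R,\xi').
\]
We have
\begin{equation}\label{lame}
\xi''=H\xi,\qquad H''=3H^2 .
\end{equation}
Indeed, these identities are covariant and homogeneous in $f$, so it suffices to check them for $f=a^3+b^3$, where they are immediate.

\begin{Proposition}\label{formula}
If $f\not\equiv0$, the Cartan quartic of $(\g,\dd)$ is, up to the constant in Theorem~\ref{zelenko},
\begin{align*}
\Theta={}&4\ell^4-32\ell^2\ell'+19\ell'^2+62H\ell'+90H'\ell-38H\ell^2-56H^2\\
&+30K''-50\ell K'+(64H-14\ell'+16\ell^2)K-9K^2-100\rho .
\end{align*}
\end{Proposition}

\begin{proof}
Let $\Gamma\subset\dd$ be a level curve of $f$ with nonzero value, and let $v$ be the vector field $\xi'$ on $\Gamma$. Then $G\times\Gamma\to\mathbb P\D$ is a local diffeomorphism. Regard functions $w\colon\Gamma\to\g$ as vector fields tangent to $G$, and put $c:=\xi+v$ and $\nabla:=\ad c$. Then $\nabla w=[\xi,w]+w'$. Modulo $c$ we have $\xi\equiv-v$, and so
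\[
\nabla v=-\xi',\qquad \nabla^2v\equiv fZ+Hv,\qquad \nabla Z=[\xi,Z],\qquad \nabla^2Z=2\ell\,\nabla Z+QZ+R .
\]
Thus $c$ preserves $\Delta_5=\sn{v,\xi,\xi',Z,[\xi,Z]}$ and is tangent to the abnormal extremals. With $\sigma:=\omega(\xi,R)$ we have $fR=-\rho\xi-\sigma\xi'\equiv\rho v+\sigma\nabla v$. Therefore $v$ is annihilated by
\[
\big((\nabla-\ell)^2-H-K\big)(\nabla^2-H)-\sigma\nabla-\rho .
\]
Rescaling $v$ replaces $\nabla$ by $\nabla+\frac12\ell$ and removes the third-order term. With $n:=\frac12\ell'+\frac14\ell^2-H$, the operator becomes
\[
(\nabla^2-\nabla\circ\ell+n-K)(\nabla^2+\ell\nabla+n)-\sigma\big(\nabla+\tfrac12\ell\big)-\rho .
\]
Its coefficients in \eqref{jacobi} are
\begin{gather*}
A_2=2\ell'-\tfrac12\ell^2-2H-K,\qquad A_1=A_2'+K'-\ell K-\sigma,\\
A_0=n''-(\ell n)'+n^2-Kn-\tfrac12\ell\sigma-\rho .
\end{gather*}
Theorem~\ref{zelenko} gives $\sigma=K'-\ell K$. Substituting in $100A_0-30A_2''-9A_2^2$ and using \eqref{lame} gives the formula where $f\neq0$. It holds everywhere by continuity.
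\end{proof}

\section{Reduction of pairs}\label{s:pairs}

\subsection{The models}\label{ss:models}

\case{Models $\mathbf A^\pm_\lambda$ and $\mathbf B_\mu$.}
Let $\cA$ be a $3$-dimensional commutative associative algebra with unit, and let $\lambda$ be a linear form on $\cA$ with $\lambda(1)=1$. Put $\dd:=\ker\lambda$ and choose an area form $\omega$ on $\dd$. On the external direct sum $\g:=\dd\oplus\cA$ define
\begin{equation}\label{metabelian}
\boxed{[\xi,\eta]=\omega(\xi,\eta)1\in\cA,\qquad[\xi,w]=\xi w\in\cA,\qquad[\cA,\cA]=0}
\end{equation}
for $\xi,\eta\in\dd$ and $w\in\cA$. This is a pair, and its isomorphism class does not depend on $\omega$. We need three cases.
\begin{itemize}
\item $\mathbf A^+_\lambda$: $\cA=\F^3$ and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\sum\lambda_i=1$.
\item $\mathbf A^-_\lambda$ (real only): $\cA=\R\times\C$ and $\lambda(s,w)=\lambda_1s+\lambda_2w+\lambda_3\bar w$, with $\lambda_1\in\R$, $\lambda_3=\bar\lambda_2$ and $\sum\lambda_i=1$. Its complexification is $\mathbf A^+_\lambda$.
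\item $\mathbf B_\mu$: $\cA=\F\times\F[t]/(t^2)$, with $\lambda(1,0)=\mu$ and $\lambda(0,t)=1$.
\end{itemize}

\case{Models $\mathbf C_{\alpha,\beta}$.}
Here $\g=\sn{X,Y,E,V,T}$ and $\dd=\sn{X,Y}$, and the nonzero brackets are
\begin{equation}\label{filiform}
\boxed{\begin{gathered}
{}[Y,E]=V,\qquad[Y,V]=T,\qquad[X,Y]=\alpha Y+E,\qquad[X,E]=\beta E+T,\\
[X,V]=(\alpha+\beta)V,\qquad[X,T]=(2\alpha+\beta)T .
\end{gathered}}
\end{equation}

\case{Models $\mathbf S^\pm$.}
Here $\g=\slt\ltimes\F^2$. In terms of the matrix units $E_{ij}$ and the standard basis $w_1,w_2$, the model $\mathbf S^+$ has
\begin{equation}\label{affine}
\boxed{\dd=\sn{X,Y},\qquad X=E_{12}+w_2,\qquad Y=E_{21}+w_1 .}
\end{equation}
For $\mathbf S^-$ (real only), identify $\R^2$ with $\C$ and let $\dd$ consist of the affine vector fields $w\mapsto a\bar w+\bar a$, $a\in\C$. Its complexification is $\mathbf S^+$.

\begin{Proposition}\label{reduction}
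Every pair is multiply transitive or isomorphic to one of $\mathbf A^\pm_\lambda$, $\mathbf B_\mu$, $\mathbf C_{\alpha,\beta}$ with $(\alpha,\beta)\ne(0,0)$, and $\mathbf S^\pm$. Two of these models are isomorphic if and only if they differ by a permutation of the $\lambda_i$ or by $(\alpha,\beta)\mapsto(r^2\alpha,r^2\beta)$, $r\in\F^\times$.
\end{Proposition}

The proof occupies the next two subsections.

\subsection{Solvable algebras}

If $\g$ is solvable, then $\g'$ is a nilpotent ideal containing $\sn{Z,U,V}$.

\case{Case: $\g$ has a $4$-dimensional nilpotent ideal $\n$.}
Then $\n\supset\g'$, and $\dd\cap\n$ is a line $\sn Y$. So $\n=\sn{Y,Z,U,V}$, and $0\ne V\in[\n,\n]$.

\case{Subcase: $\dim[\n,\n]=1$.}
Now $V$ is central in $\n$, so
\[
[Y,V]=0,\qquad [X,V]=[Y,U]=\kappa V,\qquad [X,U]=c_1U+c_2V+c_3Z+c_4Y .
\]
These constants determine $\ad X$ and $\ad Y$, and hence the pair. Replacing $(X,Y)$ by $(X+cY,rY)$ replaces $c_2$ by $(c_2+c(2\kappa-c_1))/r$ and fixes the other constants. The solutions $(c,r)$ of $rc_2=c_2+c(2\kappa-c_1)$ with $r\neq0$ therefore give automorphisms. They form a set of positive dimension, so the pair is multiply transitive.

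\case{Subcase: $\dim[\n,\n]=2$.}
Now $\n$ is the filiform algebra. The centralizer $\mathfrak a$ of $[\n,\n]$ in $\n$ is a $3$-dimensional abelian ideal of $\g$. Let $\alpha$ and $\beta$ be the eigenvalues of $\ad X$ on $\n/\mathfrak a$ and $\mathfrak a/[\n,\n]$.

The vector $Y$ is cyclic for $\ad X$ on $\n/[\n,\n]$. Hence $Y\notin\mathfrak a$, and $E:=Z-\alpha Y$ lies in $\mathfrak a\setminus[\n,\n]$. So $E$, $V=[Y,E]$ and $T:=[Y,V]$ form a basis of $\mathfrak a$. Write $[X,E]=\beta E+uV+wT$. Independence of $Y,Z,U,V$ means that $w\ne0$.

Replacing $X$ by $X-uY$ makes $u=0$. Replacing $(X,Y)$ by $(sX,rY)$ then sends $(\alpha,\beta,w)$ to $(s\alpha,s\beta,sw/r^2)$, so we can make $w=1$. The Jacobi identity now gives \eqref{filiform}, and the only remaining freedom is $s=r^2$. If $\alpha=\beta=0$, this freedom consists of automorphisms and the pair is multiply transitive. Otherwise $\n$ is the nilradical, so $(\alpha,\beta)$ is an invariant of the pair up to multiplication by squares. Note that the ratio $\alpha:\beta$ depends only on $\g$.

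\case{Case: $\g$ has no $4$-dimensional nilpotent ideal.}
Then $\g'=\sn{Z,U,V}$, and no nonzero element of $\dd$ acts nilpotently on $\g'$.

\case{Subcase: $\g'$ is the Heisenberg algebra.}
Let $\g''$ be its center. The plane $\dd$ acts on $\g'/\g''$ by commuting operators. This action is faithful, since an element acting trivially would be nilpotent on $\g'$. Every commutative plane in $\mathfrak{gl}_2$ contains the identity. So some $X\in\dd$ acts by $1$ on $\g'/\g''$ and by $2$ on $\g''$, and Lemma~\ref{112} applies.

\case{Subcase: $\g'$ is abelian.}
The operators $\ad\xi|_{\g'}$, $\xi\in\dd$, generate a commutative unital algebra $\cA$ with cyclic vector $Z$. Hence $w\mapsto wZ$ identifies $\cA$ with $\g'$, and $\cA=\F1\oplus\dd$. Let $\lambda$ be the projection to $\F$. The pair is then \eqref{metabelian}, and $(\cA,\lambda)$ is determined up to isomorphism by $\g$ alone.

Since $\ker\lambda$ contains no nonzero nilpotent element, the nilpotent elements of $\cA$ form a space of dimension at most one. So $\cA$ is $\F^3$, $\R\times\C$ or $\F\times\F[t]/(t^2)$, and in the last case $\lambda(0,t)\ne0$. The automorphisms of these algebras are, respectively, the permutations, complex conjugation, and the rescalings of $t$. We obtain $\mathbf A^\pm_\lambda$ and $\mathbf B_\mu$ with the stated equivalences.

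\subsection{Nonsolvable algebras}

Now $\g=\s\ltimes\rr$, with $\s$ simple of dimension $3$ and $\dim\rr=2$. The plane $\dd$ projects isomorphically onto a plane $\dd_0\subset\s$ that generates $\s$. If $\dd_0=\sn{x,y}$, then $z:=[x,y]\notin\dd_0$ is orthogonal to $\dd_0$ for the Killing form. So $\dd_0$ is nondegenerate.

Either $\s$ acts trivially on $\rr$, or $\g=\slt\ltimes\F^2$. If the action is trivial, $\dd$ also projects isomorphically onto $\rr$, since $\rr$ cannot be generated by one element.

\case{Case: $\g=\s\oplus\F^2$.}
The automorphisms $\exp(t\ad z)$ of $\s$ preserve $\dd_0$. Extended to $\rr$ through $\dd_0\cong\rr$, they are automorphisms of the pair, which is thus multiply transitive.

\case{Case: $\g=\s\oplus\rr$ with $\rr$ nonabelian.}
We show that the pair is multiply transitive. By (F1) we may take $\F=\C$. Choose $X=x+e$ and $Y=y+n$ with $e,n\in\rr$ and $[e,n]=n$. We are free to replace $(X,Y)$ by $(X+cY,rY)$.

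Suppose that $y$ is not null. Arrange that $x\perp y$. Then $[x,z]=jy$ and $[y,z]=kx$ with $jk\ne0$. Moreover $j\ne1$, since otherwise $U=Y$. Rescaling $Y$ fixes $j$ and gives $k$ any nonzero value, so $j$ determines the pair.

To realize it with isotropy, let $\s_j=\sn{x_0,y_0,h_0}$ be the simple algebra with
\[
[h_0,x_0]=y_0,\qquad[h_0,y_0]=x_0,\qquad[x_0,y_0]=-jh_0 .
\]
Let $\h:=\s_j\oplus\s_1$, and mark the basis of the second summand with bars. Put
\[
\kk:=\sn{h_0+\bar h_0},\qquad \tilde\dd:=\kk+\sn{x_0+\bar x_0,\ y_0+\bar y_0}.
\]
Then $[\kk,\tilde\dd]\subset\tilde\dd$, and $\kk$ acts nontrivially on $\h/\kk$. The elements $e:=\bar x_0$ and $n:=\bar y_0-\bar h_0$ satisfy $[e,n]=n$, and $\s_j\oplus\sn{e,n}$ is complementary to $\kk$. It meets $\tilde\dd$ in $\sn{x+e,y+n}$, where $x=x_0$ and $y=y_0-h_0$. We find $[x,z]=jy$ and $[y,z]=(j-1)x$, so this is the given pair.

Suppose instead that $y$ is null. Make $x$ null too. After rescaling $Y$ we have $[x,z]=x$ and $[y,z]=-y$, so there is only one such pair. It occurs in $\mathbf{D.6}_\infty$. By \cite{Willse}, that model has $\h=\slt\oplus\sn{W_0,W_+,W_-}$ with $[W_0,W_\pm]=\pm W_\pm$, and
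\[
\kk=\sn{N_0+2W_0},\qquad\tilde\dd=\kk+\sn{N_++W_+,\ N_-+W_-}
\]
for a standard basis $N_0,N_\pm$ of $\slt$. The subalgebra $\slt\oplus\sn{W_0+W_-,W_+}$ is complementary to $\kk$. Its plane contains $Y=N_++W_+$, and $N_+$ is null.

\case{Case: $\g=\slt\ltimes\F^2$.}
The plane $\dd$ is the graph of a linear map $\phi\colon\dd_0\to\F^2$. Conjugation by translations adds to $\phi$ an arbitrary map $\xi\mapsto\xi w$, $w\in\F^2$. Up to the action of $\mathrm{GL}_2$ there are two possibilities for $\dd_0$.

If $\dd_0=\sn{E_{12},E_{21}}$, translations reduce $\dd$ to $\sn{E_{12}+p\,w_2,\ E_{21}+q\,w_1}$. This is a pair exactly when $pq\ne0$. The matrix $\operatorname{diag}(t_1,t_2)$ sends $(p,q)$ to $(pt_2^2/t_1,\,qt_1^2/t_2)$, which can be made $(1,1)$ over either field. We obtain $\mathbf S^+$.

Otherwise $\F=\R$ and $\dd_0$ is definite, and we may take it to consist of the maps $w\mapsto a\bar w$ on $\C$. Translations reduce $\phi$ to $a\mapsto p\bar a$, with $p\ne0$ because $\dd$ generates $\g$. Multiplication by $t\in\C^\times$ sends $p$ to $pt^2/\bar t$, which can be made $1$. We obtain $\mathbf S^-$. The signature of $\dd_0$ distinguishes it from $\mathbf S^+$.

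\medskip
Finally, the families $\mathbf A$, $\mathbf B$ have $3$-dimensional nilradical, the family $\mathbf C$ has $4$-dimensional nilradical, and $\mathbf S^\pm$ are not solvable. This proves Proposition~\ref{reduction}.\qed

\section{Simply transitive distributions}\label{s:simply}

It remains to find the Petrov type of each model and to decide whether it is simply transitive. Neither is affected by complexification, so in this section $\F=\C$.

\subsection{The models $\mathbf A^+_\lambda$ and $\mathbf B_\mu$}

Take $\cA=\C\times\C[t]/(t^2-\varepsilon)$ and $e:=(1,0)$, and put $\mu:=\lambda(e)$ and $\delta:=\lambda(t)$. For $\varepsilon=1$ this is $\mathbf A^+_\lambda$, with $\lambda_1=\mu$ and $\lambda_{2,3}=\frac12(1-\mu\pm\delta)$. For $\varepsilon=0$ and $\delta=1$ it is $\mathbf B_\mu$.

Use the basis $X=e-\mu$, $Y=t-\delta$, and write $\kappa:=\mu a+\delta b$. Squaring $\xi$ in $\cA$ gives
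\[
P=(a^2-\varepsilon b^2)X-2\kappa\xi,\qquad Q=\mu a^2+(1-\mu)\varepsilon b^2-\kappa^2,\qquad R=0 .
\]
Hence
\[
f=\varepsilon b^3-a^2b,\qquad\ell=\tfrac13a-\kappa,\qquad H=\tfrac29(a^2+3\varepsilon b^2),\qquad K=\rho=0 .
\]
With $\nu:=\mu+1$, Proposition~\ref{formula} gives $\Theta=\sum q_ia^{4-i}b^i$, where
\begin{align*}
q_0&=\nu(\nu-4)(2\nu-3)(2\nu-5),\\
q_1&=4\delta\nu(2\nu-3)(2\nu-5),\\
q_2&=2\nu\big(4(3\nu-4)\delta^2+\varepsilon(\nu-4)(16\nu-19)\big),\\
q_3&=4\delta\nu\big(4\delta^2+\varepsilon(16\nu-49)\big),\\
q_4&=4\delta^4+4\varepsilon(8\nu-17)\delta^2+\varepsilon^2(\nu-4)(19\nu-16).
\end{align*}
Recall the classical invariants
\[
I=12q_0q_4-3q_1q_3+q_2^2,\qquad J=72q_0q_2q_4+9q_1q_2q_3-27q_0q_3^2-27q_1^2q_4-2q_2^3 .
\]
Both vanish exactly for types III, N and O. The discriminant $4I^3-J^2$ is nonzero exactly for type I, and its differential vanishes at quartics of type D. Put
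\[
u:=\delta^2+\varepsilon(3\nu^2-8\nu-1),\qquad w:=\nu\big(\varepsilon(4-\nu)^2-\delta^2\big).
\]
Expanding gives
\begin{gather*}
I=16w(180u+121w),\qquad J=64w^2(2565u+1712w),\\
4I^3-J^2=2^{12}\cdot6075\;w^3(3u+2w)(5u+2w)(256u+171w).
\end{gather*}

We have $w=4\prod(\lambda_i+1)$ for $\mathbf A^+_\lambda$ and $w=-(\mu+1)$ for $\mathbf B_\mu$. So if $w=0$, there is an idempotent $e_0$ with $\dim e_0\cA=1$ and $\lambda(e_0)=-1$. Then $1+e_0\in\dd$ satisfies the hypothesis of Lemma~\ref{112}, and the model is multiply transitive.

Assume now that $w\ne0$. The linear forms $180u+121w$ and $2565u+1712w$ are independent, so $I$ and $J$ do not both vanish. The type is therefore I, II or D.

For $\mathbf B_\mu$ we have $u=1$. The discriminant has only the further zeros $\mu=\frac12,\frac32,\frac{85}{171}$. They are simple, so they have type II.

For $\mathbf A^+_\lambda$, let $s_2,s_3$ be the elementary symmetric functions of the $\lambda_i$, and put $k:=\frac{85}{171}$. Then
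\begin{gather*}
3u+2w=\prod(2\lambda_i-1),\qquad5u+2w=\prod(2\lambda_i-3),\\
256u+171w=4(171s_3-85s_2+22)=684\Big(\prod(\lambda_i-k)-\big(\tfrac13-k\big)^3\Big).
\end{gather*}
No two of these three factors vanish together, since $w\neq0$. Type D can thus occur only at a singular point of one of the three cubic curves they define in the plane $\sum\lambda_i=1$.

At a critical point of $\prod(\lambda_i-c)$ on that plane, either all the $\lambda_i$ are equal or two of them equal $c$. So, up to order, the singular points are
\[
\big(0,\tfrac12,\tfrac12\big),\qquad\big(-2,\tfrac32,\tfrac32\big),\qquad\big(\tfrac13,\tfrac13,\tfrac13\big).
\]
There $\Theta$ equals $-9(a^2-b^2)^2$, $175(a^2-b^2)^2$ and $-56H^2$ respectively, and all three have type D. The other points of the three curves with $w\neq0$ have type II.

\subsection{The models $\mathbf C_{\alpha,\beta}$}

From \eqref{filiform} we get $T=U-(\alpha+\beta)Z+\alpha\beta Y$, and hence
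\begin{gather*}
P=\big((3\alpha+2\beta)a^2+b^2\big)X+2(\alpha+\beta)ab\,Y,\qquad R=\alpha\beta\big((2\alpha+\beta)a^2+b^2\big)Y,\\
Q=-(2\alpha^2+4\alpha\beta+\beta^2)a^2-(\alpha+\beta)b^2 .
\end{gather*}
It follows that
\begin{gather*}
f=-\alpha a^2b-b^3,\qquad\ell=\big(\tfrac43\alpha+\beta\big)a,\qquad H=\tfrac29\alpha(\alpha a^2-3b^2),\\
K=\alpha(b^2-\beta a^2),\qquad\rho=\alpha\beta\big((2\alpha+\beta)a^2+b^2\big)\big(\tfrac13\alpha a^2+b^2\big).
\end{gather*}
Proposition~\ref{formula} gives
\[
\Theta=(\beta-3\alpha)\Big(4\beta(\beta+2\alpha)(\beta+5\alpha)a^4+32\beta(\beta+2\alpha)a^2b^2+(19\beta+3\alpha)b^4\Big).
\]
The second factor, as a quadratic form in $(a^2,b^2)$, has discriminant
\[
240\,\beta(\beta+2\alpha)(\beta+\alpha)(3\beta-\alpha).
\]
So the model is flat if $\beta=3\alpha$. It has type N if $\beta=0$ or $\beta=-2\alpha$, and type D if $\beta=-\alpha$ or $\alpha=3\beta$. It has type II if $\beta=-5\alpha$ or $19\beta=-3\alpha$, and type I otherwise.

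If $\beta=0$, then $\g'=\sn{Z,V,T}$, and Lemma~\ref{112} applies to $X/\alpha$. So this model is multiply transitive.

\subsection{The model $\mathbf S^+$}

From \eqref{affine} we get $[X,U]=2Y-V$, $[X,V]=2Z$ and $[Y,V]=-U-2X$. Hence
\[
f=b^3-a^3,\qquad\ell=0,\qquad H=K=2ab,\qquad\rho=-H^2 .
\]
So $\Theta=189H^2$, which has type D.

\subsection{Proof of Theorem A}

By (F3), the models of types I and II are simply transitive. Seven models are still undecided: $\mathbf C_{1,-2}$, of type N, and the six of type D.

Let $\h=\slt\ltimes\rr$ be the symmetry algebra of $\mathbf{N.6}$, $\mathbf{D.6}_*$ or $\mathbf{D.6}_\infty$, and let $\mathfrak b\subset\slt$ be a Borel subalgebra. We may choose $\mathfrak b$ not to contain the projection of $\kk$. Then $\g:=\mathfrak b\ltimes\rr$ is complementary to $\kk$ and carries a multiply transitive pair. We identify this pair from $\g$, using Section~\ref{s:pairs} and the eigenvalues of the semisimple element $N_0\in\mathfrak b$ of a standard basis.
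\begin{itemize}
\item For $\mathbf{N.6}$, the nilradical of $\g$ is filiform, and $N_0$ has eigenvalues $-1$ on $\n/\mathfrak a$ and $2$ on $\mathfrak a/[\n,\n]$. The pair is $\mathbf C_{1,-2}$.
\item For $\mathbf{D.6}_*$, the nilradical is filiform and these eigenvalues are $2$ and $-2$. The pair is $\mathbf C_{1,-1}$.
\item For $\mathbf{D.6}_\infty$, the derived algebra is abelian, and $\g$ acts on it through the diagonal matrices spanned by $(2,0,0)$ and $(0,1,-1)$. The pair is $\mathbf A^+_{(0,1/2,1/2)}$.
\end{itemize}

Suppose that one of the four other models were multiply transitive. It has type D, so its algebra $\g$ would embed in one of the three algebras of type D in (F3).

The algebra $\slt\oplus\slt$ has no solvable subalgebra of dimension $5$. In the other two algebras, any such subalgebra is of the form $\mathfrak b\ltimes\rr$. Since $\g$ determines $\lambda$ in the family $\mathbf A$ and $\alpha:\beta$ in the family $\mathbf C$, this excludes $\mathbf A^+_{(-2,3/2,3/2)}$, $\mathbf A^+_{(1/3,1/3,1/3)}$ and $\mathbf C_{3,1}$.

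Under any subalgebra isomorphic to $\slt$, each of the three algebras splits into irreducible modules of dimensions $1$ and $3$. So none of them contains $\slt\ltimes\C^2$, which excludes $\mathbf S^+$.

The simply transitive models are therefore exactly those in Table~\ref{table}, and Proposition~\ref{reduction} completes the proof.\qed

\begin{Remark}
The four complex models of type D have two real forms each: $\mathbf A^\pm_\lambda$ for the two values of $\lambda$, the models $\mathbf C_{3,1}$ and $\mathbf C_{-3,-1}$, and $\mathbf S^\pm$. Together with (F3) and Table~\ref{table}, this gives Corollary~C.
\end{Remark}

\section{Intransitive distributions with isotropy}\label{s:intransitive}

We prove Theorem~B. By (F1), $\dim\aut(\D)_u$ is bounded and lower semicontinuous in $u$. So on a dense open set both this dimension and the dimension of the orbits are locally constant. Near a point of that set, a single algebra $\h$ of vector fields is the full symmetry algebra at every point.

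Assume that $\h$ is intransitive and has nontrivial isotropy. It suffices to show that every open subset contains a point where the conclusion holds, so we may pass to smaller open sets freely. Since $\D$ is nowhere flat, we may assume that the quartic is nonzero and that (F2) holds at every point.

\subsection{The orbits}

Choose a nonconstant $\h$-invariant function $x$. As $\D$ is bracket generating, we may assume that $dx|_\D\ne0$. Choose a frame of $\D$ with $Xx=1$ and $Yx=0$.

Let $\varphi$ be any invariant function. The isotropy annihilates the covectors $d\varphi|_\D$ and $dx|_\D$, and it acts nontrivially on $\D$. So these covectors are proportional, that is, $Y\varphi=0$. Since $[\h,X]\subset\sn Y$, the function $X\varphi$ is again invariant. Applying this to all invariant functions gives $Z\varphi=0$, and then $U\varphi=V\varphi=0$.

Hence the orbits are the level sets of $x$. The isotropy $\kk_u$ embeds in the $2$-dimensional algebra of endomorphisms of $\D_u$ with image in $\sn Y$. In particular $\dim\h\le6$. By Lemma~\ref{quadratic}, it now suffices to put $\D$ in quadratic Monge form. We do so using the following lemma.

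\begin{Lemma}\label{slice}
Suppose that $\n=W\oplus\mathfrak z$ is a subalgebra of $\h$ acting locally simply transitively on the orbits, with $\dim W=3$, $[W,W]\subset\mathfrak z$ and $[W,\mathfrak z]=0$. Suppose also that $\gamma(x)$ is a curve tangent to $\D$ along which $Y$ is the value of some $\eta(x)\in W$. Then $\D$ is locally equivalent to a distribution \eqref{cartanfamily}.
\end{Lemma}

\begin{proof}
In the coordinates $\exp(v+z)\cdot\gamma(x)$, the distribution is spanned by $\partial_x$ and the left-invariant field
\[
\eta(x)\cdot\partial_v+\tfrac12[v,\eta(x)]\,\partial_z .
\]
The $(2,3,5)$ condition implies that $\eta,\eta',\eta''$ is a basis of $W$. Let $y$ be a nonzero linear form in $v$, depending on $x$, that annihilates $\eta$ and $\eta'$. Put $p:=\partial_xy$ and $q:=\partial_xp$. Then $(y,p,q)$ are linear coordinates on $W$, with $p(\eta)=0$ and $q(\eta)\ne0$.

In the coordinates $(x,y,p,q,z)$, the distribution is spanned by
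\[
\partial_x+p\partial_y+q\partial_p+m_1\partial_q\qquad\text{and}\qquad\partial_q+m_2\partial_z ,
\]
where $m_1$ and $m_2$ are linear in $(y,p,q)$. Subtract from $z$ a quadratic form whose $q$-derivative is $m_2$. This turns $\D$ into $\D_F$ with $F$ quadratic in $(y,p,q)$, and Lemma~\ref{quadratic} applies.
\end{proof}

\subsection{Nonnilpotent isotropy}

Suppose that some $E\in\kk_u$ is not nilpotent on $\D_u$. Scale it to have eigenvalues $0,1$ there. It then has eigenvalues $0,1,1,1,2$ on $T_uM$, and so $1,1,1,2$ on $\h/\kk_u=\ker dx$. On $\kk_u$ it has the eigenvalue $0$, and also $1$ if $\dim\kk_u=2$.

The generalized eigenspace decomposition of $\ad E$ is thus $\h=\sn E\oplus\h_1\oplus\h_2$, with $\dim\h_2=1$. Let $W$ be a complement of $\kk_u\cap\h_1$ in $\h_1$, and put $\mathfrak z:=\h_2$. Then $W\oplus\mathfrak z$ satisfies the first hypothesis of Lemma~\ref{slice}.

The field $E$ is tangent to the orbits and has a nondegenerate zero on the orbit of $u$. So its zeros near $u$ form a curve $\gamma(x)$. The eigenvalues of $E$ on $\ker dx$ along $\gamma$ belong to the spectrum of $\ad E$, so they are constant. The vector $\gamma'$ spans the kernel of the linearization of $E$. This kernel lies in $\D$, because the linearization maps $\D$ into $\sn Y$. Finally, $Y$ has eigenvalue $1$, so it is the value of an element of $W$. Lemma~\ref{slice} applies.

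\subsection{Nilpotent isotropy}

In the remaining case $\kk_u$ is a line acting nilpotently on $\D_u$ for every $u$, and $\dim\h=5$. Let $\gamma(x)$ be the projection of an abnormal extremal transverse to the orbits, and let $k(x)\in\h$ span $\kk_{\gamma(x)}$. Write $k_i$ for the $i$th derivative of $k$.

Let $G$ be a local group with Lie algebra $\h$. The isotropy moves the line of $\gamma'$, so $(g,x)\mapsto g\cdot\sn{\gamma'(x)}$ gives local coordinates on $\mathbb P\D$. Regard elements of $\h$ as left-invariant fields on $G$. In the notation of Section~\ref{ss:quartic} we can take $c=\partial_x$ and $v=k_0$. Hence
\[
\Delta_3=\sn{\partial_x,k_0,k_1},\qquad k_4=c_0k_0+c_1k_1+c_2k_2+c_3k_3
\]
for some functions $c_i(x)$. In particular $S:=\sn{k_0,k_1,k_2,k_3}$ is a fixed hyperplane of $\h$. The $(2,3,5)$ condition says that $\tau:=[k_1,k_2]$ is not in $S$.

The isotropy action on $\D=\Delta_3/\sn{k_0}$ is induced by $\ad k_0$. So $k_1$ projects to a multiple of $Y$, and nilpotency means that $[k_0,k_1]=a(x)k_0$. We may assume that $a$ vanishes identically or nowhere.

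\case{Case: $a\equiv0$.}
Differentiating $[k_0,k_1]=0$ repeatedly gives
\[
[k_0,k_2]=0,\qquad[k_0,k_3]=-\tau,\qquad2\tau'=-[k_0,k_4]=c_3\tau .
\]
So $\tau$ spans a fixed line $\mathfrak z$. This line also contains $[k_1,k_3]=\tau'$ and $[k_2,k_3]=\tau''-[k_1,k_4]$. Thus $[S,S]=\mathfrak z$.

The Jacobi identity gives $[k_0,\tau]=0$ for all $x$. The vectors $k_0(x)$ span $S$, so $\mathfrak z$ is central. Let $W\subset S$ be complementary to $k_0(x)$ for $x$ in a small interval. Lemma~\ref{slice} applies, with $\eta\equiv k_1$ modulo $k_0$.

\case{Case: $a\ne0$.}
Rescale $k$ so that $a=1$. This normalization is preserved by a change of parameter $x=x(t)$ accompanied by $k\mapsto k/\dot x$. Such a change multiplies $k_0\wedge k_1\wedge k_2\wedge k_3$ by $\dot x^2$. We can therefore make this Wronskian constant, that is, $c_3=0$.

Differentiating $[k_0,k_1]=k_0$ gives
\[
[k_0,k_2]=k_1,\qquad[k_0,k_3]=k_2-\tau,\qquad2\tau'=k_3-c_1k_0-c_2k_1 .
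\]
Differentiating $\tau'=[k_1,k_3]$ gives $\tau''=[k_2,k_3]-c_0k_0+c_2\tau$. We obtain two expressions for $\tau'''$:
\[
\tfrac12\big((c_0k_0+c_1k_1+c_2k_2)'-(c_1k_0+c_2k_1)''\big)=-c_0'k_0-2c_0k_1+(c_2'-c_1)\tau+c_2\tau' .
\]
Compare components in the basis $k_0,k_1,k_2,k_3,\tau$. The $k_3$-components give $c_2=0$. The $\tau$-components then give $c_1=0$, and the $k_1$-components give $\frac12c_0=-2c_0$.

Thus $k_4=0$. By Theorem~\ref{zelenko}, the quartic vanishes on an open subset of $\mathbb P\D$, contrary to our assumption. This proves Theorem~B.\qed

\section{Identification and coordinate realizations}\label{s:identification}

\subsection{Identifying a pair}

The proof of Theorem~A locates any given pair $(\g,\dd)$ in the classification.
\begin{enumerate}
\item If $\g\cong\slt\ltimes\F^2$, the pair is $\mathbf S^+$, unless $\F=\R$ and the Killing form is definite on $\dd$, in which case it is $\mathbf S^-$.
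\item If the nilradical is $4$-dimensional and filiform, normalize $X$ and $Y$ as in \eqref{filiform} and read off $(\alpha,\beta)$.
\item If $\g$ is solvable with $3$-dimensional abelian nilradical, let $\cA$ be the algebra generated by the action of $\g$ on $\g'$. Then $\lambda$ is the linear form with $\lambda(1)=1$ that vanishes on the image of $\g$.
\end{enumerate}
All other pairs, and those with parameters excluded in Table~\ref{table}, are multiply transitive.

\subsection{Monge normal forms}

On a domain where $p,q\neq0$, the function
\[
F=p^{-(1+\lambda_2)/\lambda_3}\,q^{1/\lambda_3},\qquad\lambda_3\ne0,1,
\]
realizes $\mathbf A^+_\lambda$. Indeed, $\D_F$ is preserved by $\partial_x,\partial_y,\partial_z$ and by the scalings of $(x,y,z)$ whose weights lie in $\ker\lambda$, and step 3 applies. After permuting the $\lambda_i$, this covers every $\lambda$ except $(1,0,0)$.

Similarly, $F=\log q-(1+\mu)\log p$ realizes $\mathbf B_\mu$. Here the scalings are replaced by the prolongations of $x\partial_x+(z+(\mu-1)x)\partial_z$ and $y\partial_y-\mu x\partial_z$.

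For $\mathbf C_{\alpha,\beta}$, put $g(q):=1+(\beta-\alpha)q$. Near $q=0$, choose functions $k(q)$ and $\Phi(q)$ with
\[
gk'=\alpha k,\qquad k(0)=1,\qquad g\Phi''=k^2 .
\]
For $F=y+\Phi(q)$, the fields $X=g\partial_q$ and $Y=kD_x$ generate the algebra \eqref{filiform}, with
\[
E=gk(\partial_p+\Phi'\partial_z),\qquad V=-gk^2\partial_y,\qquad T=gk^3\partial_z .
\]
Over $\C$, and for $\alpha\neq0,\pm\beta$, this is the family $z'=y+(y'')^m$ of \cite{DG}, with $m=(\alpha+\beta)/(\beta-\alpha)$. Its simply transitive member of type D is $z'=y+(y'')^{-2}$.

\appendix
\section{Classification table}

\begin{table}[h]
\centering\small
\caption{The simply transitive $(2,3,5)$ distributions. The models are defined in Section~\ref{ss:models}. The models $\mathbf A^-_\lambda$ and $\mathbf S^-$ occur only over $\R$. Here $s_2,s_3$ are the elementary symmetric functions of the $\lambda_i$, and triples are unordered.}\label{table}
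\medskip
\begin{tabular}{lp{3.9cm}p{2.9cm}p{5.7cm}}
\toprule
model&conditions&equivalences&Petrov type\\
\midrule
$\mathbf A^\pm_\lambda$&
$\lambda_1+\lambda_2+\lambda_3=1$,\newline all $\lambda_i\ne-1$,\newline $\lambda\ne(0,\frac12,\frac12)$&
permutations of\newline the $\lambda_i$&
D if $\lambda=(\frac13,\frac13,\frac13)$ or $(-2,\frac32,\frac32)$;\newline
otherwise II if some $\lambda_i\in\{\frac12,\frac32\}$\newline or $171s_3-85s_2+22=0$;\newline otherwise I\\
\midrule
$\mathbf B_\mu$&$\mu\ne-1$&none&II if $\mu\in\{\frac12,\frac32,\frac{85}{171}\}$; otherwise I\\
\midrule
$\mathbf C_{\alpha,\beta}$&
$\beta\notin\{0,-\alpha,-2\alpha,3\alpha\}$&
$(\alpha,\beta)\sim r^2(\alpha,\beta)$,\newline $r\in\F^\times$&
D if $\alpha=3\beta$;\newline II if $\beta=-5\alpha$ or $19\beta=-3\alpha$;\newline otherwise I\\
\midrule
$\mathbf S^\pm$&none&none&D\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}
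\bibitem{AN} Agrachev A., Nurowski P., Ants and bracket generating distributions in dimension 5 and 6, arXiv:2103.01058.
\bibitem{Cartan} Cartan \'E., Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre, \emph{Ann. Sci. \'Ecole Norm. Sup. (3)} \textbf{27} (1910), 109--192.
\bibitem{DG} Doubrov B., Govorov A., A new example of a generic 2-distribution on a 5-manifold with large symmetry algebra, arXiv:1305.7297.
\bibitem{DZ} Doubrov B., Zelenko I., Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input, arXiv:1301.2797.
\bibitem{HT} Hwang J.-M., The D., Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures, arXiv:2408.11459.
\bibitem{KT} Kruglikov B., The D., The gap phenomenon in parabolic geometries, \emph{J. Reine Angew. Math.} \textbf{723} (2017), 153--215, arXiv:1303.1307.
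\bibitem{Strazzullo} Strazzullo F., Symmetry analysis of general rank-3 Pfaffian systems in five variables, Ph.D. thesis, Utah State University, 2009.
\bibitem{The} The D., A Cartan-theoretic classification of multiply-transitive $(2,3,5)$-distributions, arXiv:2205.03387.
\bibitem{Willse} Willse T., Homogeneous real $(2,3,5)$ distributions with isotropy, \emph{SIGMA} \textbf{15} (2019), 008, 28 pages, arXiv:1807.02734.
\bibitem{Zelenko} Zelenko I., Fundamental form and the Cartan tensor of $(2,5)$-distributions coincide, \emph{J. Dyn. Control Syst.} \textbf{12} (2006), 247--276, arXiv:math/0402195.
\bibitem{Zh} Zhitomirskii M., Slides of a talk on local homogeneous subsets of the tangent bundle, Warsaw, June 2014.
\end{thebibliography}

\end{document}
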